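\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThAp}{Theorem A$'$}
\newtheorem*{ThB}{Theorem B}

\title{The formality problem for mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

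\begin{document}

\begin{abstract}
We determine when the space of maps from a finite complex $X$ to a $\dim X$--connected space $Y$ of finite type is rationally formal. If $X$ has cohomology in an odd degree, this happens only for products of Eilenberg--MacLane spaces $Y$. If it does not, and $H^*(Y)$ is finitely generated, it happens exactly when $H^*(Y)$ is a complete intersection whose Weil restriction along $H^*(X)$ has the expected dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The question of when a mapping space is formal has been taken up in \cite{DV98}, \cite{Yam00}, \cite{VP07} and \cite{Fel10}. Dupont and Vigu\'e-Poirrier showed that if $Y$ is simply connected and the algebra $H^*(Y)$ is finitely generated, then the free loop space of $Y$ is formal only when this algebra is free. Yamaguchi, for elliptic $Y$, and F\'elix, for finite $Y$, proved that in the usual connectivity range $\Map(X,Y)$ is formal only when $Y$ is rationally a product of odd spheres. Still assuming $H^*(Y)$ finitely generated, Vigu\'e-Poirrier extended the theorem on loop spaces to nilpotent complexes $X$ with a spherical homology class of odd degree. She also found a formal space $\Map(S^2,Y)$ for which $H^*(Y)$ is not free.

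These results leave three questions open. Is finite generation needed, even for $X=S^1$? Does the odd class have to be spherical? Which formal mapping spaces exist when $X$ has no odd cohomology? In this paper we answer the first two questions negatively, and we answer the third for all $Y$ with finitely generated cohomology.

\medskip

Let $X$ be a connected finite CW complex of dimension $d$ whose reduced rational cohomology is not zero. Let $Y$ be a $d$--connected space with finite rational Betti numbers. Then $\Map(X,Y)$ is connected and nilpotent. We do not assume that $X$ is nilpotent or formal.

\begin{ThA}[see Theorem \ref{th:odd}]
Suppose that $H^{\odd}(X)\neq 0$. Then $\Map(X,Y)$ is formal if and only if $Y$ is rationally a product of Eilenberg--MacLane spaces.
\end{ThA}

In particular, the free loop space of any simply connected space $Y$ of finite type is formal if and only if $H^*(Y)$ is free. This case can be read as a converse of the Hochschild--Kostant--Rosenberg theorem. For noetherian rings such converses are proved in \cite{AV92} and \cite{AI00}. In the graded setting we can do without a noetherian hypothesis:

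\begin{ThAp}[see Corollary \ref{cor:hkr}]
Let $A$ be a connected graded-commutative $\Q$--algebra which is finite dimensional in each degree. If the Hochschild homology $HH_*(A)$ is generated as an $A$--algebra by $HH_1(A)$, then $A$ is free.
\end{ThAp}

For complexes with even cohomology the answer is different. Let $S$ be the spectrum of the quotient of $H^*(Y)$ by the ideal generated by its odd classes. For a finite dimensional commutative algebra $C$, let $S(C)$ be the scheme of maps $\Spec C\to S$.

\begin{ThB}[see Theorem \ref{th:even}]
Suppose that $H^{\odd}(X)=0$ and that $H^*(Y)$ is finitely generated. Then $\Map(X,Y)$ is formal if and only if $H^*(Y)$ is a complete intersection and
\[\dim S(H^*(X))=\dim_\Q H^*(X)\cdot \dim S.\]
\end{ThB}

For $X=\CP^m$ the scheme in question is the $m$--th jet scheme of $S$, so formality is governed by a log canonical threshold (Corollary \ref{cor:lct}). The two theorems contain the results of \cite{DV98}, \cite{Yam00}, \cite{VP07} and \cite{Fel10} recalled above. They do not cover the case where $H^{\odd}(X)=0$ and $H^*(Y)$ is not finitely generated, which we leave open.

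Both proofs rest on the mapping theorem of F\'elix and Halperin \cite{FH82a}, which we apply to iterated loop spaces inside $\Map(X,Y)$. The use of rational category for function spaces goes back to F\'elix \cite{Fel90}. We remove finite generation by observing that a map from $K(\Q,2j)$ to a formal space can be tested on a finitely generated subalgebra of the cohomology. We also use the Euler derivation of a graded model, a standard tool which appears for instance in \cite{AH94}.

\tableofcontents

\subsection*{Conventions}
Cohomology has rational coefficients, and \emph{finite type} means finite dimensional in each degree. A cdga is a commutative differential graded $\Q$--algebra whose differential $\partial$ has degree $1$. We refer to \cite{FHT01} and \cite{FHT15} for Sullivan algebras.

Throughout, $X$, $d$ and $Y$ are as above. Rationalizing $Y$ rationalizes $\Map(X,Y)$ \cite[Chapter II]{HMR75}, so we assume that $Y$ is rational. Mapping spaces are based at the constant map. A \emph{space} $Z$, other than a source of maps such as $X$, is connected, nilpotent, rational and of finite type, with abelian fundamental group. The generators of its minimal model are then dual to $\pi_*(Z)$. The value of a cohomology class on a homotopy class is computed from the linear part of any representing cocycle.

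\section{Models for formal spaces and for mapping spaces}

This section collects the standard material used later.

\subsection{Bigraded models}
Let $B$ be a connected graded-commutative algebra of finite type. Its \emph{bigraded model} \cite[Section 3]{HS79} is a minimal Sullivan algebra $\Lambda W$ with a second grading $W=\bigoplus_{p\geq 0}W_p$, called the \emph{lower degree}, and a morphism $\rho\colon \Lambda W\to B$. It has the following properties:
\begin{itemize}
\item the differential decreases the lower degree by one;
\item $\rho$ induces $H_0(\Lambda W)\cong B$, and $H_p(\Lambda W)=0$ for $p>0$;
\item $\rho$ maps a basis of $W_0$ to a minimal set of generators of $B$.
\end{itemize}
The sum of the degree and the lower degree is the \emph{weight}. It is preserved by $\partial$, and the model can be built by induction on the weight. The \emph{Euler derivation} $E$ multiplies each homogeneous element by its weight. It commutes with $\partial$ and restricts to an automorphism of $W$.

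A space $Z$ is \emph{formal} if its minimal model admits a quasi-isomorphism to $(H^*(Z),0)$. Equivalently, its minimal model is the bigraded model of $H^*(Z)$.

\begin{Lemma}\label{lem:formal}
Let $Z$ be a formal space.
\begin{enumerate}
\item A class in $H^r(Z)$, $r\geq 1$, which vanishes on $\pi_r(Z)$ is decomposable.
\item Every retract of $Z$ is formal.
\end{enumerate}
\end{Lemma}
\begin{proof}
In the bigraded model $\Lambda W$ every class is represented by an element of $\Lambda W_0$. If its linear part is zero, this element is a sum of products of cocycles of positive degree. This proves (1).

For (2), let $\Lambda V$ be the minimal model of a retract $T$. Choose a quasi-isomorphism $\Lambda W\to H^*(Z)$ inducing the identity on cohomology. The retraction and the inclusion give a composite $\Lambda V\to\Lambda W\to H^*(Z)\to H^*(T)$, which again induces the identity on cohomology.
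\end{proof}

We need the mapping theorem in the following form.

\begin{Theorem}[{\cite[Theorem 5.1]{FH82a}, see also \cite[Chapter 9]{FHT15}}]\label{th:mapping}
Let $\Lambda W$ be a minimal Sullivan algebra with finite dimensional cohomology, and let $\Lambda W\to(\Lambda U,0)$ be a surjective morphism of cdgas, with $U$ in positive degrees. Then $U$ is finite dimensional and concentrated in odd degrees.
\end{Theorem}

Indeed, $\Lambda W$ has finite category. The mapping theorem says that the category does not increase along a surjection of minimal Sullivan algebras, and the category of $(\Lambda U,0)$ bounds the length of nonzero products in $\Lambda^+U$.

\subsection{Mapping spaces}
Let $T$ be a $d$--connected space and let $X'$ be a connected finite complex of dimension at most $d$. Then $\Map(X',T)$ is a space in the sense of our conventions. For $r\geq 1$ there is an isomorphism
\begin{equation}\label{eq:pi}
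\pi_r\Map(X',T)\cong\bigoplus_{k\geq 0} H^k(X')\otimes\pi_{r+k}(T),
\end{equation}
natural in $X'$ and in $T$. To see this, write the left side as $[X',\Omega^rT]$. For $r\geq2$ the primitive cohomology classes split $\Omega^rT$ naturally into a product of Eilenberg--MacLane spaces. For $r=1$ the formula is the Hopf--Whitney theorem. If $T$ is a product of Eilenberg--MacLane spaces, then so is $\Map(X',T)$ \cite{Tho57}.

For $1\leq k\leq d$ we define a test complex $X_k$. If $k$ is odd, $X_k$ is the sphere $S^k$. If $k$ is even, $X_k$ is the $d$--skeleton of the James construction $JS^k$. In both cases $X_k$ is formal, with cohomology
\[C_k=\Q[\beta]/(\beta^s),\qquad |\beta|=k,\quad s\geq 2,\quad (s-1)k\leq d.\]

\begin{Lemma}\label{lem:test}
Let $k\geq 1$ and $0\neq\gamma\in H^k(X)$. Some nonzero multiple of $\gamma$ is the pullback of $\beta$ along a map $X\to X_k$. If $k$ is odd or $\gamma^2=0$, some nonzero multiple of $\gamma$ is pulled back from $S^k$.
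\end{Lemma}
\begin{proof}
The space $K(\Q,k)$ is the rationalization of $S^k$ for odd $k$, and of $JS^k$ for even $k$. For even $k$, the rationalization of $S^k$ is the homotopy fibre of the squaring map $K(\Q,k)\to K(\Q,2k)$. Each of these rationalizations is a telescope of maps induced by self-maps of $S^k$ of nonzero degree. Since $X$ is compact, a map into the telescope factors through a finite stage. Now apply cellular approximation.
\end{proof}

Let $\Lambda V$ be the minimal model of $T$. The model of Haefliger and Brown--Szczarba \cite{Hae82}, \cite{BS97} for $\Map(X_k,T)$ is the free algebra $M$ on generators $v_i$, for $v\in V$ and $0\leq i<s$. These depend linearly on $v$ and have degree $|v|-ik\geq1$. The differential is determined by the requirement that
\begin{equation}\label{eq:ev}
\Lambda V\longrightarrow C_k\otimes M,\qquad v\longmapsto\sum_{i}\beta^i\otimes v_i,
\end{equation}
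is a morphism of cdgas. This model is minimal and natural in $\Lambda V$. For any $\mathbb Z$--graded cdga $R$, composition with \eqref{eq:ev} identifies morphisms $M\to R$ with morphisms $\Lambda V\to C_k\otimes R$.

\section{The case $H^{\odd}(X)\neq0$}

The section is organized as follows. In Section \ref{sec:em} we show that a product of Eilenberg--MacLane spaces which is visible in the homotopy of a formal space, but not in its cohomology, has no even homotopy. In Section \ref{sec:sph} we find the spherical classes of $\Map(X,Y)$ for formal $Y$. In Section \ref{sec:gen} we deduce that a formal mapping space contains such an invisible product. These three steps use no hypothesis on the parity of $H^*(X)$, and they are used again in Section \ref{sec:even}. Theorem A is proved in Section \ref{sec:res}.

\subsection{Maps from Eilenberg--MacLane spaces to formal spaces}\label{sec:em}

\begin{Lemma}\label{lem:alg}
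Let $\Lambda W$ be the bigraded model of a connected algebra $B$ of finite type. Let $\varphi\colon\Lambda W\to(\Lambda U,0)$ be a surjective morphism of cdgas with $\varphi(W_0)=0$. Then $U$ is concentrated in odd degrees. If $B$ is finitely generated, then $U$ is also finite dimensional.
\end{Lemma}
\begin{proof}
Assume first that $B$ is finitely generated, and let $R=\Lambda(W_0^{\even})$. This is a polynomial ring in finitely many variables, and $B$ is a finite $R$--module. Since $\Lambda W$ is a semifree $R$--module, the minimal Sullivan algebra $\Lambda W\otimes_R\Q$ has cohomology $\Tor^R(B,\Q)$, which is finite dimensional. The morphism $\varphi$ factors through $\Lambda W\otimes_R\Q$. Both claims now follow from Theorem \ref{th:mapping}.

Now let $B$ be arbitrary, and suppose that $U$ has a basis element $u$ of even degree. After composing with a projection we may assume that $\Lambda U=\Q[u]$. Generators of degree less than $|u|$ are sent to zero. Hence there is a bihomogeneous $w\in W$ with $\varphi(w)=u$. Let $c$ be its weight, and let $B'\subset B$ be the subalgebra generated by $B^{\leq c}$. It is finitely generated and agrees with $B$ in degrees at most $c$.

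Let $\Lambda W^{[c]}\subset\Lambda W$ be generated by the generators of weight at most $c$. The morphism $\rho$ restricts to a surjection $\Lambda W^{[c]}\to B'$, which is a quasi-isomorphism in weights at most $c$. We therefore obtain the bigraded model $\rho'\colon\Lambda W'\to B'$ from $\Lambda W^{[c]}$ by adjoining generators of weight greater than $c$ and of positive lower degree.

The inclusion $\Lambda W^{[c]}\subset \Lambda W$ extends to a morphism of bigraded cdgas $\iota\colon\Lambda W'\to\Lambda W$. We construct it by induction on the lower degree $p$ of a new generator $w'$. The cocycle $\iota(\partial w')$ is a boundary for $p\geq2$ because $H_{p-1}(\Lambda W)=0$. It is a boundary for $p=1$ because $\rho\iota(\partial w')=\rho'(\partial w')=0$. In either case we let $\iota(w')$ be a primitive of it.

The composite $\varphi\iota\colon\Lambda W'\to\Q[u]$ sends $w$ to $u$ and vanishes on $W'_0\subset W_0$. This contradicts the finitely generated case.
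\end{proof}

\begin{Prop}\label{prop:em}
Let $Z$ be a formal space and $G$ a product of Eilenberg--MacLane spaces. Let $g\colon G\to Z$ be injective on homotopy groups and zero on reduced cohomology. Then $\pi_{\even}(G)=0$. If $H^*(Z)$ is finitely generated, then $\pi_*(G)$ is also finite dimensional.
\end{Prop}
\begin{proof}
Let $\Lambda W$ be the bigraded model of $H^*(Z)$, and represent $g$ by a morphism $\varphi\colon\Lambda W\to(\Lambda U,0)$. Its linear part is dual to $\pi_*(g)$, so $\varphi$ is surjective. The elements of $W_0$ are cocycles and the target has zero differential, so $\varphi(W_0)=0$. Thus Lemma \ref{lem:alg} applies.
\end{proof}

\subsection{Spherical classes of the mapping space}\label{sec:sph}
Suppose that $Y$ is formal, with bigraded model $\Lambda V$.

\begin{Def}\label{def:KF}
Let $K$ be the product of Eilenberg--MacLane spaces with model $\Lambda V_0$. Let $\kappa\colon Y\to K$ be the map given by the inclusion $\Lambda V_0\subset\Lambda V$, and let $F$ be its homotopy fibre.
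\end{Def}

The minimal model of $F$ is $\Lambda V/(V_0)=\Lambda(V_{\geq1})$. Hence $K$ and $F$ are $d$--connected, and the sequence
\begin{equation}\label{eq:ses}
0\to\pi_*(F)\to\pi_*(Y)\to\pi_*(K)\to0
\end{equation}
is exact. Since $\kappa^*$ is surjective, $F\to Y$ is zero on reduced cohomology.

\begin{Lemma}\label{lem:euler}
Let $M$ be the model of $\Map(X_k,Y)$ described by \eqref{eq:ev}. The linear part of every cocycle in $M^+$ lies in the span of the $v_i$ with $v\in V_0$.
\end{Lemma}
\begin{proof}
Give $v_i$ the lower degree of $v$. Then the differential of $M$ decreases the lower degree by one. It is therefore enough to show that a cocycle $z$ of lower degree $p\geq1$ has zero linear part. Write this linear part as $\sum_l (w^{(l)})_l$ with $w^{(l)}\in V_p$.

Fix $i$ with $1\leq i<s$. Let $R=\Lambda V\oplus\eta\Lambda V$, where $\eta$ has degree $-ik$ and lower degree $0$, and $\eta^2=\partial\eta=0$. The element $\beta^i\otimes\eta$ of $C_k\otimes R$ is a cocycle of degree zero and square zero. Since $E$ is a derivation commuting with $\partial$, the map
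\[\Lambda V\longrightarrow C_k\otimes R,\qquad a\longmapsto 1\otimes a+\beta^i\otimes\eta E(a),\]
is a morphism of cdgas. It corresponds to the morphism $\psi\colon M\to R$ given by
\[\psi(v_0)=v,\qquad \psi(v_i)=\eta E(v),\qquad \psi(v_l)=0\ \text{ for } l\neq 0,i.\]
This morphism preserves the lower degree and the word length in $V$. Thus $\psi(z)=z'+\eta z''$, where $z'$ and $z''$ are cocycles of lower degree $p$ in $\Lambda V$. Their linear parts are $w^{(0)}$ and $E(w^{(i)})$. As $H_p(\Lambda V)=0$, both are boundaries, and so they are decomposable. We conclude that $w^{(0)}=w^{(i)}=0$.
\end{proof}

\begin{Prop}\label{prop:sph}
Every class in $H^r(\Map(X,Y))$, $r\geq1$, vanishes on the image of $\pi_r\Map(X,F)$.
\end{Prop}
\begin{proof}
For $X_k$ in place of $X$ this is Lemma \ref{lem:euler}. Indeed, the map $\Map(X_k,F)\to\Map(X_k,Y)$ is modelled by setting $v_i=0$ for all $v\in V_0$.

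In general, by \eqref{eq:pi}, the group $\pi_r\Map(X,F)$ is spanned by elements $\gamma\otimes\alpha$ with $0\neq\gamma\in H^k(X)$ and $\alpha\in\pi_{r+k}(F)$. If $k=0$, such an element comes from the constant maps, and we use that $F\to Y$ is zero on reduced cohomology. If $k\geq1$, Lemma \ref{lem:test} and the naturality of \eqref{eq:pi} show that it comes from $\pi_r\Map(X_k,F)$ under a map $X\to X_k$. The claim then follows by pulling the cohomology class back to $\Map(X_k,Y)$.
\end{proof}

\subsection{The cohomology of a formal mapping space}\label{sec:gen}
Evaluation at a point and the inclusion of the constant maps make $Y$ a retract of $\Map(X,Y)$. If $\Map(X,Y)$ is formal, then $Y$ is formal by Lemma \ref{lem:formal}, so $K$ and $F$ are defined.

\begin{Prop}\label{prop:gen}
Suppose that $\Map(X,Y)$ is formal.
\begin{enumerate}
\item The map $H^*(\Map(X,K))\to H^*(\Map(X,Y))$ induced by $\kappa$ is surjective.
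\item Let $k\geq1$ and $0\neq\gamma\in H^k(X)$, with $k$ odd or $\gamma^2=0$. Then $\pi_j(F)=0$ for all $j\equiv k \pmod 2$. If $H^*(Y)$ is finitely generated, then $\pi_*(F)$ is also finite dimensional.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $Z=\Map(X,Y)$. By \eqref{eq:pi} and \eqref{eq:ses}, the sequence
\[0\to\pi_r\Map(X,F)\to\pi_r(Z)\to\pi_r\Map(X,K)\to0\]
is exact for $r\geq1$. Let $b\in H^r(Z)$. By Proposition \ref{prop:sph}, the linear form defined by $b$ on $\pi_r(Z)$ factors through $\pi_r\Map(X,K)$. Since $\Map(X,K)$ is a product of Eilenberg--MacLane spaces, the induced form is given by a class in $H^r(\Map(X,K))$. The difference between $b$ and the image of this class vanishes on $\pi_r(Z)$, so it is decomposable by Lemma \ref{lem:formal}. Induction on $r$ proves (1).

For (2), choose a map $X\to S^k$ as in Lemma \ref{lem:test}, and consider
\[g\colon\Omega^kF\to\Map(S^k,F)\to\Map(X,F)\to Z.\]
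As $F$ is $d$--connected and $1\leq k\leq d$, the source is a connected rational loop space. It is thus a product of Eilenberg--MacLane spaces, and its homotopy groups are those of $F$ shifted down by $k$. On homotopy groups $g$ sends $\alpha$ to a nonzero multiple of $\gamma\otimes\alpha$, so it is injective. The composite of $g$ with $Z\to\Map(X,K)$ is null-homotopic, so $g$ is zero on reduced cohomology by (1). Proposition \ref{prop:em} now gives $\pi_j(F)=0$ for $j\equiv k\pmod2$.

If $H^*(Y)$ is finitely generated, then $V_0$ is finite dimensional. In this case $H^*(\Map(X,K))$ is finitely generated, and by (1) so is $H^*(Z)$. The last claim follows from Proposition \ref{prop:em} as well.
\end{proof}

\subsection{Result}\label{sec:res}
We can now prove Theorem A.

\begin{Theorem}\label{th:odd}
Suppose that $H^{\odd}(X)\neq0$. Then $\Map(X,Y)$ is formal if and only if $Y$ is a product of Eilenberg--MacLane spaces.
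\end{Theorem}
\begin{proof}
If $Y$ is such a product, then so is $\Map(X,Y)$, which is therefore formal.

Conversely, let $\Map(X,Y)$ be formal. Proposition \ref{prop:gen}, applied to a class of odd degree, gives $\pi_{\odd}(F)=0$. The minimal model of $F$ is then concentrated in even degrees and has zero differential. So $F$ is itself a product of Eilenberg--MacLane spaces. The map $F\to Y$ is injective on homotopy groups and zero on reduced cohomology, and $Y$ is formal. Proposition \ref{prop:em} gives $\pi_{\even}(F)=0$. Hence $F$ is contractible and $\kappa$ is an equivalence.
\end{proof}

\begin{Cor}\label{cor:hkr}
Let $A$ be a connected graded-commutative $\Q$--algebra of finite type. If $HH_*(A)$ is generated as an $A$--algebra by $HH_1(A)$, then $A$ is free.
\end{Cor}
\begin{proof}
Multiplying all degrees by three changes neither the hypothesis nor the conclusion, so we may assume that $A^1=0$. Let $Y$ be the formal space with cohomology $A$, let $\Lambda V$ be its bigraded model, and let $M$ be the model of $\Map(S^1,Y)$.

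There is an isomorphism of algebras $HH_*(A)\cong H(M)$ \cite{BV88}. Under it, the Hochschild degree is the sum of the lower degree and the word length in the generators $v_1$. As $H_1(\Lambda V)=0$, both $HH_0(A)$ and $HH_1(A)$ lie in lower degree zero. By hypothesis, all of $H(M)$ then lies in lower degree zero. The projection $M\to H_0(M)$ is therefore a quasi-isomorphism of cdgas, and $\Map(S^1,Y)$ is formal. Now apply Theorem \ref{th:odd}.
\end{proof}

\section{The case $H^{\odd}(X)=0$}\label{sec:even}

In this section $C=H^*(X)$ is concentrated in even degrees, and $n=\dim_\Q C\geq2$. We first state the classification and illustrate it. The proof occupies the remaining subsections.

\subsection{Weil restrictions and the main theorem}

\begin{Def}\label{def:ci}
A connected graded-commutative algebra $A$ is a \emph{complete intersection} if
\[A\cong\Lambda V_0/(f_1,\dots,f_c),\qquad c\geq0,\]
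where $V_0$ is finite dimensional and the $f_j$ are decomposable homogeneous elements of even degree which form a regular sequence. Here \emph{regular} means that the Koszul complex has homology only in lower degree zero.

Let $e=\dim V_0^{\even}$, and let $\bar f_j$ be obtained from $f_j$ by setting the odd variables equal to zero. We put
\[S=\Spec A/(A^{\odd})=\Spec\Lambda(V_0^{\even})/(\bar f_1,\dots,\bar f_c)\subset\mathbb A^e.\]
The \emph{Weil restriction} $S(C)$ is the affine scheme whose points in a commutative $\Q$--algebra $R$ are the points of $S$ in $C\otimes R$. The grading of $C$ plays no role in this definition.
\end{Def}

Explicitly, choose a homogeneous basis $\beta_1,\dots,\beta_n$ of $C$. Let $P$ be the free graded-commutative algebra on generators $v_i$ of degree $|v|-|\beta_i|$, for $v$ in a basis of $V_0$ and $1\leq i\leq n$. Substituting $\sum_i\beta_i\otimes v_i$ for each $v$, we write
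\begin{equation}\label{eq:coeff}
f_j\Big(\sum_i\beta_i\otimes v_i\Big)=\sum_i\beta_i\otimes f_{j,i},\qquad f_{j,i}\in P.
\end{equation}
Since $C$ is even, $v_i$ has the same parity as $v$. So $S(C)\subset\mathbb A^{ne}$ is defined by the $nc$ polynomials $\bar f_{j,i}$, obtained from the $f_{j,i}$ by setting the odd variables equal to zero.

\begin{Theorem}\label{th:even}
Suppose that $H^{\odd}(X)=0$ and that $H^*(Y)$ is finitely generated. Then $\Map(X,Y)$ is formal if and only if $H^*(Y)$ is a complete intersection and $\dim S(C)=n\dim S$.
\end{Theorem}

By Lemma \ref{lem:reg} below, $\dim S=e-c$. Krull's height theorem gives $\dim S(C)\geq n(e-c)$, so the condition says that $S(C)$ is as small as possible.

\begin{Example}
\begin{enumerate}
\item Let $H^*(Y)$ be a finite dimensional complete intersection, so that $\dim S=0$. If $\omega\in C$ is a nonzero class of top degree, then $\omega^2=0$. As the $f_j$ are decomposable, every point of $\mathbb A^e$ whose coordinates are multiples of $\omega$ is a $C$--point of $S$. Thus $\dim S(C)\geq e$, and formality forces $e=c=0$. Together with Theorem \ref{th:odd}, this recovers the theorem of \cite{Fel10}.

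\item Let $X$ be an even sphere and $c=1$. Then $S(C)$ is the tangent scheme of the hypersurface $S$. Its fibres have dimension $e-1$ over smooth points and $e$ over singular points. So $\Map(X,Y)$ is formal exactly when $\bar f_1$ is squarefree.

\item Let $H^*(Y)=\Q[x_1,\dots,x_e]/(x_1^2+\dots+x_e^2)$ with the $x_i$ of the same even degree, and let $X$ be a wedge of $n-1$ even spheres. The part of $S(C)$ over $S\setminus\{0\}$ is empty or has dimension $n(e-1)$. The fibre over $0$ has dimension $e(n-1)$. Hence $\Map(X,Y)$ is formal if and only if $n\leq e$.
\end{enumerate}
\end{Example}

To treat all projective spaces at once we have to rescale the target. For a complete intersection $A$ and an odd number $t\geq3$, let $Y_t$ be the formal space whose cohomology is $A$ with all degrees multiplied by $t$.

\begin{Cor}\label{cor:lct}
Let $A$ be a complete intersection with $c\geq1$. The spaces $\Map(\CP^m,Y_t)$, for $m\geq1$ and odd $t>2m$, are all formal if and only if the log canonical threshold $\lct(\mathbb A^e,S)$ equals $c$.
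\end{Cor}
\begin{proof}
For $C=\Q[\beta]/(\beta^{m+1})$ the scheme $S(C)$ is the jet scheme $S_m$. Musta\c t\u a's formula \cite[Corollary 0.2]{Mus02} states that
\[\lct(\mathbb A^e,S)=e-\sup_{m\geq0}\frac{\dim S_m}{m+1}.\]
Every quotient in the supremum is at least $e-c$, with equality for $m=0$. By Theorem \ref{th:even}, equality for a given $m\geq1$ is equivalent to the formality of $\Map(\CP^m,Y_t)$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{th:even}}
There are three steps.
\begin{itemize}
\item In Section \ref{sec:ci} we deduce from Proposition \ref{prop:gen} that $H^*(Y)$ is a complete intersection whenever $\Map(X,Y)$ is formal.
\item In Section \ref{sec:kos} we identify the model of $\Map(X,Y)$, for such $Y$, with the Koszul complex of the $f_{j,i}$. We show that it is formal exactly when this sequence is regular.
\item In Section \ref{sec:dim} we express regularity as a condition on dimensions.
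\end{itemize}

\subsection{Reduction to complete intersections}\label{sec:ci}
The next lemma is a special case of the structure theorem of \cite{FH82b} for formal spaces with finite dimensional homotopy. We include a short proof.

\begin{Lemma}\label{lem:ci}
Let $\Lambda V$ be the bigraded model of $A$. Suppose that $V$ is finite dimensional and that $V_{\geq1}$ is concentrated in odd degrees. Then $V_p=0$ for $p\geq2$, and $A$ is a complete intersection.
\end{Lemma}
\begin{proof}
Let $R=\Lambda(V_0^{\even})$ and $h=\sum_pp\dim V_p$. Then $\Lambda V=R\otimes\Lambda(V^{\odd})$, graded by the lower degree, is a resolution of $A$ of length $h$ by finite free $R$--modules.

Let $\lambda\colon\Lambda V\to R$ be the coefficient of the product of a basis of $V^{\odd}$. It vanishes in lower degrees less than $h$, so $\lambda\partial=0$. The pairings
\[(\Lambda V)_p\times(\Lambda V)_{h-p}\to R,\qquad (a,b)\mapsto\lambda(ab),\]
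are perfect. They identify the resolution with its own dual, up to signs and a shift by $h$. Therefore $\Ext^i_R(A,R)\cong H_{h-i}(\Lambda V)$ vanishes for $i\neq h$. It follows that the support of $A$ in $\Spec R$ has codimension $h$.

Let $f_1,\dots,f_c$ be the differentials of a basis of $V_1$, so that $A=\Lambda V_0/(f_1,\dots,f_c)$. The odd variables are nilpotent, so the support of $A$ is the zero set of $\bar f_1,\dots,\bar f_c$. By Krull's height theorem, $h\leq c=\dim V_1$. This forces $V_p=0$ for $p\geq2$. Thus $\Lambda V$ is the Koszul complex of the $f_j$, and these form a regular sequence of even elements.
\end{proof}

\begin{Prop}\label{prop:ci}
If $\Map(X,Y)$ is formal and $H^*(Y)$ is finitely generated, then $H^*(Y)$ is a complete intersection.
\end{Prop}
\begin{proof}
A nonzero class of top degree in $H^*(X)$ has even degree and square zero. By Proposition \ref{prop:gen}, $\pi_*(F)$ is finite dimensional and concentrated in odd degrees. It is dual to $V_{\geq1}$, and $V_0$ is finite dimensional by assumption. So Lemma \ref{lem:ci} applies.
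\end{proof}

\subsection{A Koszul model for the mapping space}\label{sec:kos}

\begin{Prop}\label{prop:kos}
Suppose that $H^*(Y)$ is a complete intersection. Then $\Map(X,Y)$ is formal if and only if the elements $f_{j,i}$ of \eqref{eq:coeff} form a regular sequence in $P$.
\end{Prop}
\begin{proof}
Choose cocycles in a model of $Y$ representing a basis of $V_0$, and choose primitives of the resulting cocycles $f_j$. This defines a quasi-isomorphism from the Koszul complex
\[(\Lambda V_0\otimes\Lambda(w_1,\dots,w_c),\ \partial w_j=f_j)\]
to that model. So $Y$ is formal, and it is the homotopy fibre of the map
\[f\colon K\to K'=\prod_jK(\Q,|f_j|)\]
given by the $f_j$. Consequently $\Map(X,Y)$ is the homotopy fibre of the induced map $\Map(X,K)\to\Map(X,K')$.

Both of these mapping spaces are products of Eilenberg--MacLane spaces. The second is simply connected, because $|f_j|\geq 2d+2$. Their fundamental classes are the K\"unneth components of the classes pulled back along the evaluation maps. In particular $H^*(\Map(X,K))=P$. By \eqref{eq:coeff}, the fundamental classes of $\Map(X,K')$ pull back to the $f_{j,i}$. Hence $\Map(X,Y)$ is modelled by the Koszul complex
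\[N=(P\otimes\Lambda(w_{j,i}),\ \partial w_{j,i}=f_{j,i}),\]
and the inclusion $P\subset N$ models the map to $\Map(X,K)$.

If the sequence is regular, then $N\to H_0(N)$ is a quasi-isomorphism, so $\Map(X,Y)$ is formal. Conversely, if $\Map(X,Y)$ is formal, then $P\to H(N)$ is surjective by Proposition \ref{prop:gen}. This means that $H(N)$ is concentrated in lower degree zero.
\end{proof}

\subsection{Regularity in terms of dimension}\label{sec:dim}

\begin{Lemma}\label{lem:reg}
Let $U$ be finite dimensional and positively graded. Let $g_1,\dots,g_m\in\Lambda U$ be homogeneous of positive even degree, with images $\bar g_1,\dots,\bar g_m$ in $\Lambda(U^{\even})$. Then the $g_l$ form a regular sequence if and only if the zero set of the $\bar g_l$ has codimension $m$.
\end{Lemma}
\begin{proof}
Let $N$ and $\bar N$ be the Koszul complexes of the two sequences. Filter $N$ by the powers of the ideal generated by $U^{\odd}$. This is a finite filtration by subcomplexes. Its quotients are direct sums of copies of $\bar N$, and its last nonzero term $N'$ is a single copy of $\bar N$.

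Let $t$ be the largest lower degree with $H_t(\bar N)\neq0$. Then $H_p(N)$ and $H_p(N/N')$ vanish for $p>t$. So $H_t(N')\to H_t(N)$ is injective, and $t$ is also the largest lower degree with $H_t(N)\neq0$. Thus one sequence is regular exactly when the other is. In a polynomial ring, $m$ homogeneous elements of positive degree form a regular sequence if and only if their zero set has codimension $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:even}]
By Proposition \ref{prop:ci} we may assume that $H^*(Y)$ is a complete intersection. Applying Lemma \ref{lem:reg} to the $f_j$ gives $\dim S=e-c$. By Proposition \ref{prop:kos}, the space $\Map(X,Y)$ is formal if and only if the $nc$ elements $f_{j,i}$ form a regular sequence. By Lemma \ref{lem:reg} again, this holds if and only if
\[\dim S(C)=ne-nc=n\dim S.\qedhere\]
\end{proof}

\begin{Remark}
If $H^*(Y)$ is not finitely generated and $\Map(X,Y)$ is formal, Proposition \ref{prop:gen} still shows that $V_{\geq1}$ is concentrated in odd degrees. We do not know whether $V_{\geq2}$ must vanish in this generality.
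\end{Remark}

\end{document}
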